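\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\def\eps{\varepsilon}
\def\l{\lambda}
\def\cV{\mathcal{V}}
\def\cL{\mathcal{L}}

\begin{document}

\begin{center}{\Large\sc On the Non-Existence of Values for Non-Atomic Games}

\bigskip \end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\sc Abstract}\end{center}
{\small
A continuum of individually negligible players is to divide the worth of a cooperative game by a \emph{value}, i.e., by a rule that is linear, symmetric, positive and efficient. Values have been constructed on successively larger spaces of games. We address a question that these constructions leave open: does Aumann and Shapley's space $AC$ of \emph{absolutely continuous} games carry a value? The answer is no. There is none even on the Lipschitz games that are uniform limits of polynomials in non-atomic measures. The proof confines a constituency's pivotality to a shrinking interval around the common median. On that interval it builds games whose marginal contributions can be raised merely by renaming other players. The obstruction arises precisely when the group of renamings is \emph{non-amenable}. A second localization argument shows that the Shapley-Shubik index has no extension to non-atomic \emph{voting games}, even to those arbitrarily close to simple majority rule, and that the Lipschitz games carry no semivalue.

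\medskip\noindent
{\bf Keywords:} non-atomic games; Aumann-Shapley value; absolutely continuous games; voting power; semivalues; amenability

\noindent{\bf JEL codes:} C71; D70
}

\section{Introduction}

Many allocation problems involve participants who matter only in the aggregate. The cost of a telephone system has to be attributed to a great number of calls (Billera, Heath and Raanan 1978), and the gains from exchange to a great number of traders (Aumann 1975). Influence on a vote has to be attributed to a great number of citizens. The standard model of such situations is a \emph{non-atomic game}, and the standard solution is the \emph{value} of Aumann and Shapley (1974).

For finitely many players, Shapley's (1953) axioms determine one rule on the space of all games. For a continuum, the domain is part of the problem. Aumann and Shapley noted that no value exists on the space $BV$ of all games of bounded variation, because the unanimity game has none. But every single player has a veto in that game, contrary to the purpose of the model. Such games are excluded from their space $AC$ of \emph{absolutely continuous} games, where small groups can make only small contributions. This paper asks whether $AC$ carries a value.

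The positive results are numerous. Aumann and Shapley obtained a unique value on the space $pNA\subset AC$ that is generated by polynomials in non-atomic measures, and on the space $bv'NA$, which contains the weighted majority games. Neyman (1981) showed that the latter value is a limit of finite Shapley values, using his renewal theorem (Neyman 1982). Larger domains were found by Neyman and Tauman (1979) and by Mertens (1980, 1988), whose value covers non-differentiable markets. Neyman (2001) constructed a value on the closed span of \emph{all} games of bounded variation that are functions of finitely many non-atomic measures and are continuous at the empty and the grand coalition. Neyman (2002) surveys the field. To the best of our knowledge, it has remained undecided since 1974 whether $AC$, or just its subspace of Lipschitz games, carries a value.\footnote{The ``impossibility principle'' in Chapter~II of Aumann and Shapley (1974) rules out one \emph{construction} of a value, from a probability measure on orders of the players. It already applies to $pNA$, where a value exists.}

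Our approach resembles a device of Kurz, Maaser and Napel (2012). They determine the probability that a delegate is the weighted median of a large assembly. To do so, they discard everything outside a shrinking \emph{essential interval} around the common median and treat the ideal point densities as constant on it. Influence then factors into voting weight times a frozen local density. Our localization runs in the opposite direction: on the pieces of an essential interval we \emph{construct} games of the form `weight times frozen factor', and we choose the factors so as to defeat the symmetry axiom. We borrow their term `essential interval', but need none of their theorems.

The main result (Theorem~\ref{thm:1}) exhibits two games that are incompatible with the value of a three-constituency median game. Both are Lipschitz, and both are uniform limits of polynomials in non-atomic measures. So there is no value on $AC$. Neyman's (2001) existence theorem also fails once closure in the variation norm is replaced by uniform closure, even under a Lipschitz bound. No continuity of the value is assumed.

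A second result (Theorem~\ref{thm:2}) concerns voting games. Symmetry under just two transformations forces a power index to assign \emph{the same} power distribution to all non-atomic voting rules near majority rule. The corresponding statement for Lipschitz games holds even without efficiency.

Several other ingredients are known. The paradoxical decomposition of a free group goes back to Hausdorff and von Neumann (see Wagon 1985). That it obstructs invariant means on the sphere of a Hilbert space is part of the theory of amenable representations (Bekka 1990; Pestov 2000). Bounding a value by extreme marginal contributions is the Milnor condition studied by Monderer (1990). Symmetry under restricted groups was considered by Ruckle (1982). Adding up many relabeled copies of a game, as we do for Theorem~\ref{thm:2}, is Neyman's (1977) technique for proving that continuous values are diagonal.

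Section~\ref{sec:model} fixes the model and states the problem. Section~\ref{sec:AC} treats absolutely continuous games, and Section~\ref{sec:voting} treats voting games and semivalues. Section~\ref{sec:end} concludes. The two theorems are proved in the appendices.

\section{Model and Existence Problem}\label{sec:model}

The players form an uncountable standard Borel space $I$, whose Borel subsets are the \emph{coalitions}. A \emph{game} is a real function $v$ on coalitions with $v(\varnothing)=0$. It is \emph{monotone} if $S\subseteq T$ implies $v(S)\le v(T)$. The differences of monotone games form the space $BV$, with norm
\[
\|v\|\equiv\sup\sum_{l=1}^n|v(S_l)-v(S_{l-1})|,
\]
where the supremum runs over all \emph{chains} $\varnothing=S_0\subseteq\dots\subseteq S_n=I$. We write $FA$ for the finitely additive members of $BV$ and $NA^1$ for the non-atomic probability measures.

An \emph{automorphism} $g$ is a bijection of $I$ that is measurable in both directions. It acts on games by $(gv)(S)\equiv v(g^{-1}S)$. We repeatedly use the \emph{isomorphism theorem}: between any two standard Borel spaces with non-atomic probability measures there is a measure-preserving Borel isomorphism (Kechris 1995, Theorem~17.41).

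Let $Q\subseteq BV$ be a linear space that is \emph{symmetric}, i.e., invariant under all automorphisms. A \emph{value} on $Q$ is a linear map $\varphi\colon Q\to FA$ which is
\begin{itemize}
\item \emph{symmetric}: $\varphi(gv)=g(\varphi v)$ for every automorphism $g$;
\item \emph{positive}: $\varphi v\ge0$ if $v$ is monotone;
\item \emph{efficient}: $\varphi v(I)=v(I)$.
\end{itemize}
The following fact is standard (Aumann and Shapley 1974, Proposition~6.1).\footnote{For completeness: $\varphi(f\circ\mu)$ is non-negative and invariant under $\mu$-preserving automorphisms. These act transitively on the coalitions of any given measure in $(0,1)$. Efficiency gives the formula when $\mu(S)\in(0,1)$ is rational, and monotonicity gives it in general.}

\begin{lemma}\label{lem:AS}
Let $\varphi$ be a value on $Q$, let $\mu\in NA^1$, and let $f$ be non-decreasing with $f\circ\mu\in Q$. Then $\varphi(f\circ\mu)=f(1)\mu$.
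\end{lemma}

A game $v$ belongs to $AC$ if some $\mu\in NA^1$ has the following property. For each $\eps>0$ there is $\delta>0$ such that, for any set of links of any chain, the absolute increments of $v$ sum to at most $\eps$ whenever those of $\mu$ sum to at most $\delta$. Let $\cL(\mu)$ be the space of games that satisfy
\[
|v(S)-v(T)|\le L\,\mu(S\triangle T)\quad\text{for some $L$ and all $S,T$}.
\]
The \emph{Lipschitz games} form the space $AC_\infty\equiv\bigcup_{\mu\in NA^1}\cL(\mu)$. Let $pNA'$ be the space of games that are uniform limits of polynomials in members of $NA^1$. We then have the symmetric spaces
\[
Q^*\equiv AC_\infty\cap pNA'\ \subseteq\ AC_\infty\ \subseteq\ AC\ \subseteq\ BV.
\]
Players are negligible in a strong sense in $Q^*$. A group's marginal contribution is at most proportional to its size, and finitely many aggregate statistics determine a coalition's worth to any desired accuracy. Our concern is the following
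\begin{quotation}
\noindent\emph{Problem of Value Existence}:\\
\emph{Is there a value on $AC$? If not, is there one on $AC_\infty$, or at least on $Q^*$?}
\end{quotation}
Values can be restricted to symmetric subspaces. So a negative answer for $Q^*$ settles all three questions.

\section{Absolutely Continuous Games}\label{sec:AC}

Divide the players into three constituencies $I_0,I_1,I_2$, which carry population measures $\mu_0,\mu_1,\mu_2\in NA^1$. Each constituency's delegate reports a coalition's local share of support, and the assembly adopts the median report. This defines the \emph{median game}
\[
M(S)\equiv\text{median}\,\{\mu_0(S),\mu_1(S),\mu_2(S)\},
\]
which lies in $Q^*$. Some automorphism permutes the three constituencies and their measures cyclically. It fixes $M$, so every value satisfies
\begin{equation}\label{eq:third}
\varphi M(I_0)=\tfrac13.
\end{equation}

We now describe the members of $Y\equiv I_1\cup I_2$ by infinitely many binary \emph{attributes}. The attributes are indexed by the free group $\Gamma$ with generators $g_1,g_2$ and identity $e$. By the isomorphism theorem we may assume that
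\[
Y=\{-1,1\}^\Gamma,\qquad I_1=\{\omega\in Y\colon\omega_e=1\},\qquad I_2=\{\omega\in Y\colon\omega_e=-1\},
\]
and that $\l\equiv(\mu_1+\mu_2)/2$ is the uniform product measure on $Y$. Each $g\in\Gamma$ becomes an automorphism of $I$. It leaves all members of $I_0$ in place and acts on $Y$ by $(g\omega)_t\equiv\omega_{g^{-1}t}$. It preserves $\mu_0$, $\l$ and the overall population measure $\bar\mu\equiv(\mu_0+\mu_1+\mu_2)/3$.

\begin{theorem}\label{thm:1}
For every $\eps>0$ there exist games $v_1,v_2\in\cL(\bar\mu)\cap pNA'$ and a constant $L$ such that the game
\begin{equation}\label{eq:main}
(g_1v_1-v_1)+(g_2v_2-v_2)+\eps\mu_0+L\l-M
\end{equation}
is monotone.
\end{theorem}

The proof is given in Appendix~A. It starts from the observation that $I_0$'s delegate is pivotal only while $\mu_0(S)$ lies in the \emph{essential interval}
\[
[\,\l(S)-r,\ \l(S)+r\,],\qquad r=\tfrac12|\mu_1(S)-\mu_2(S)|.
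\]
If this interval has positive length, then membership of $S$ depends on the attributes. One can record \emph{which} attributes matter by a probability distribution on $\Gamma$. No distribution on a free group is nearly invariant under both generators. This yields two bounded factors, depending on $S\cap Y$ only, whose sum rises by at least 1 when the first is relabeled by $g_1$ and the second by $g_2$. We use these factors as the marginal contributions of $I_0$'s members, per unit of weight, in $v_1$ and $v_2$.

The difficulty is that the essential interval collapses as $S\cap Y$ approaches a perfect sample of $Y$. Relabeling has no effect on a perfect sample, so no single pair of continuous factors can work. We therefore cut a neighborhood of the common median $\l(S)$ into dyadic shells, and freeze different factors on each shell. Every factor distinguishes only finitely many types of players, but their number grows as the shells shrink.

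\begin{corollary}[No value]\label{cor:1}
There is no value on $Q^*$. Hence there is none on $AC$, on $AC_\infty$, on $pNA'\cap BV$, or on any other symmetric subspace of $BV$ that contains $Q^*$.
\end{corollary}

\begin{proof}
Apply a value $\varphi$ to (\ref{eq:main}) and evaluate the result at $I_0$. Symmetry and $g_i^{-1}I_0=I_0$ give $\varphi(g_iv_i-v_i)(I_0)=0$. Lemma~\ref{lem:AS} gives $\varphi\l(I_0)=0$. Positivity and efficiency give $\varphi\mu_0(I_0)\le1$. Since (\ref{eq:main}) is monotone, we obtain $\varphi M(I_0)\le\eps$. For $\eps<\frac13$ this contradicts (\ref{eq:third}).
\end{proof}

Automorphisms that change $\bar\mu$ were needed only for $\varphi\l(I_0)=0$. This equation just says that null players receive nothing. So if it is imposed directly, the contradiction persists for \emph{measure-based} values (see Hart 1980), which need to be symmetric only under automorphisms that preserve the population measure.

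The attribute model makes sense for any countably infinite group $\Gamma$. Such a group is \emph{amenable} if its bounded functions admit a translation-invariant mean. This property turns out to be the exact dividing line (see Appendix~A.3):

\begin{corollary}[Amenability criterion]\label{cor:2}
Let a countably infinite group $\Gamma$ act on $I$ as above. There is a linear, positive, efficient map $\varphi\colon Q^*\to FA$ that commutes with $\Gamma$ and satisfies $\varphi\l(I_0)=0$ and $\varphi M(I_0)>0$ if and only if $\Gamma$ is amenable.
\end{corollary}

\section{Voting Games and Semivalues}\label{sec:voting}

Corollary~\ref{cor:1} leaves two ways out. One could restrict attention to `yes'-or-`no' decisions, or one could give up efficiency. We now consider both.

A \emph{voting game} is a monotone game with values in $\{0,1\}$. Fix any $\l\in NA^1$ and any non-empty open interval $J\subseteq(0,1)$. Call a voting game $v$ \emph{regular} if
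\begin{itemize}
\item $v(S)=v(T)$ whenever $\l(S\triangle T)=0$, and
\item there are $q_1<q_2$ in $J$ such that $v(S)=0$ if $\l(S)\le q_1$, and $v(S)=1$ if $\l(S)\ge q_2$.
\end{itemize}
For $J=(0.49,0.51)$, say, these rules can differ from simple majority only in very close votes. Let $\cV_J(\l)$ be the linear span of the regular voting games.

\begin{theorem}\label{thm:2}
For every $\l\in NA^1$ there are two $\l$-preserving automorphisms $g_1,g_2$ with the following properties.
\begin{itemize}
\item[(a)] If $\varphi\colon\cV_J(\l)\to FA$ is linear, positive and efficient and commutes with $g_1$ and $g_2$, then $\varphi v$ is the same for all regular voting games $v$.
\item[(b)] If $\varphi\colon\cL(\l)\to FA$ is linear and positive and commutes with $g_1$ and $g_2$, then $\varphi v=v(I)\cdot\varphi\l$ for all $v\in\cL(\l)$.
\end{itemize}
\end{theorem}

The proof is given in Appendix~B. For part~(a), we localize the pivotal step of coalition formation to a short interval of coalition sizes. The attributes that matter to a growing coalition are almost frozen on such an interval. This allows us to split a game into pieces of which only boundedly many relabeled copies can be active along any chain. Symmetry then forces each piece to be mapped to zero.

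A \emph{semivalue} is a linear, symmetric, positive map that leaves additive games unchanged (Dubey, Neyman and Weber 1981).

\begin{corollary}[No power index, no semivalue]
There is no value on any symmetric space that contains $\cV_J(\l)$. There is no semivalue on any symmetric space that contains $AC_\infty$.
\end{corollary}

\begin{proof}
Take $q\in J$ and some $\mu\ne\l$ in $NA^1$ whose density with respect to $\l$ is uniformly close to 1. Then the weighted majority games $\mathbf 1\{\mu>q\}$ and $\mathbf 1\{\l>q\}$ are both regular. By Lemma~\ref{lem:AS}, a value assigns $\mu$ to the first and $\l$ to the second. This contradicts (a). A semivalue has $\varphi\mu=\mu\neq\l=\varphi\l$, which contradicts (b).
\end{proof}

\section{Concluding Remarks}\label{sec:end}

Making individual players negligible is not enough to reconcile Shapley's axioms in a continuum. They remain inconsistent for Lipschitz games that can be uniformly approximated by finite-dimensional ones, and for voting rules that barely differ from majority rule. Some restriction of the kind imposed by Mertens (1988) or Neyman (2001) is therefore unavoidable.

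The games in Theorem~\ref{thm:1} were built for the purpose and do not come from an economic model. Our results cast no doubt on the known values on their own domains. They also leave open whether a value exists for all market games with infinitely many commodities. Such games are concave and homogeneous, whereas our construction behaves differently at each scale.

\appendix
\section{Proof of Theorem~\ref{thm:1}}

\subsection{Overview}

The proof has five steps. \emph{Step~1} introduces coordinates and the shells around the common median. \emph{Step~2} defines a profile that records which attributes matter. \emph{Step~3} uses it to obtain two factors whose sum is raised by relabeling. \emph{Step~4} replaces these, shell by shell, with factors that involve finitely many types, while keeping a joint Lipschitz bound. \emph{Step~5} assembles the games.

\subsection{Proof}

\subsubsection*{Step 1: The essential interval and the shells}

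Let $B\equiv\{y\in L^\infty(Y,\l)\colon0\le y\le1\}$. Continuity on $B$ always refers to the weak$^*$ topology, in which $B$ is compact. Let $X\equiv\{x\in L^1(Y,\l)\colon\int x\,d\l=0\}$, with norm $\|\cdot\|_1$. For $y\in B$ put
\[
\bar y\equiv\int y\,d\l,\qquad x(y)\equiv y-\bar y\in X,\qquad r(y)\equiv\Big|\int y(\omega)\,\omega_e\,d\l(\omega)\Big|.
\]
Then $r(y)\le\|x(y)\|_1$ and $\|x(y)-x(y')\|_1\le2\|y-y'\|_1$. The group acts on functions by $gy\equiv y\circ g^{-1}$. This action is continuous on $B$, preserves integrals and norms, and satisfies $x(gy)=gx(y)$.

We describe a coalition $S$ by $s=\mu_0(S)$ and $y=\mathbf 1_{S\cap Y}$. If a game $v$ is given by a function $F(s,y)$, then $gv$ is given by $F(s,g^{-1}y)$. Write
\[
z\equiv s-\bar y\in[-1,1]\qquad\text{and}\qquad[z]_c\equiv\max\{-c,\min\{z,c\}\}.
\]
The numbers $\mu_1(S)$ and $\mu_2(S)$ are $\bar y\pm r(y)$ in some order. So
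\begin{equation}\label{eq:M}
M=\bar y+[z]_{r(y)}.
\end{equation}

For $j=0,1,2,\ldots$, let the $j$-th \emph{shell} be the set of $z$ with $2^{-j-1}<|z|<2^{-j}$, and put
\[
\sigma_j(z)\equiv[z]_{2^{-j}}-[z]_{2^{-j-1}}.
\]
The function $\sigma_j$ has slope 1 on the $j$-th shell and slope 0 on all others. It is non-decreasing, and $\sum_j\sigma_j(z)=z$ on $[-1,1]$. Hence
\begin{equation}\label{eq:sigma}
\sigma_j(0)=0,\qquad|\sigma_j|\le2^{-j-1},\qquad\sum_j|\sigma_j(z)-\sigma_j(z')|=|z-z'|.
\end{equation}

\subsubsection*{Step 2: The attribute profile}

The Walsh functions $w_K(\omega)\equiv\prod_{t\in K}\omega_t$, for finite $K\subset\Gamma$, form an orthonormal basis of $L^2(Y,\l)$. For $u\in L^2(Y,\l)$ and $E\subseteq\Gamma$ define\footnote{This way of dividing a variance among coordinates is known from sensitivity analysis. See Owen (2014).}
\[
p_u(E)\equiv\sum_{K\ne\varnothing}\langle u,w_K\rangle^2\,\frac{|K\cap E|}{|K|}.
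\]

\begin{lemma}\label{lem:profile}
The set function $p_u$ is a measure on $\Gamma$ with total mass $\operatorname{Var}(u)$. For all $g\in\Gamma$ and $E\subseteq\Gamma$,
\[
p_{g^{-1}u}(E)=p_u(gE)\qquad\text{and}\qquad\big|\sqrt{p_u(E)}-\sqrt{p_{u'}(E)}\big|\le\|u-u'\|_2.
\]
\end{lemma}

\begin{proof}
The first claim follows from Parseval's identity, and the second from $gw_K=w_{gK}$. The third holds because $u\mapsto\sqrt{p_u(E)}$ is a seminorm bounded by $\|u\|_2$.
\end{proof}

\subsubsection*{Step 3: Two factors whose sum is raised by relabeling}

Let $\kappa\colon[0,\infty)\to[0,1]$ equal 0 on $[0,\frac14]$ and 1 on $[\frac12,\infty)$, and be linear in between.

\begin{lemma}\label{lem:factors}
There are functions $f_1,f_2\colon X\to[0,2]$ and a constant $C$ such that
\begin{itemize}
\item[(I)] $f_i(x)=0$ if $\|x\|_1\le\frac14$;
\item[(II)] $|f_i(x)-f_i(x')|\le C\|x-x'\|_1/\max\{\|x\|_1,\|x'\|_1\}$ if $x\ne x'$;
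\item[(III)] $\sum_{i=1}^2[f_i(g_i^{-1}x)-f_i(x)]\ge\kappa(\|x\|_1)$ for all $x\in X$.
\end{itemize}
In particular, $f_1$ and $f_2$ are norm-continuous.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the unit sphere of $X$. For $x\in\Sigma$ consider the Mazur map $u(x)\equiv\operatorname{sgn}(x)|x|^{1/2}$. It commutes with $\Gamma$ and satisfies
\[
\|u(x)\|_2=1,\qquad\|u(x)-u(x')\|_2^2\le2\|x-x'\|_1.
\]
Since $\int x\,d\l=0$, the positive and the negative part of $u(x)$ each have squared norm $\frac12$. Subtracting a constant from $u(x)$ cannot shrink both parts, so $\operatorname{Var}(u(x))\ge\frac12$. By Lemma~\ref{lem:profile},
\[
P_x\equiv p_{u(x)}/\operatorname{Var}(u(x))
\]
is a probability measure on $\Gamma$ with $P_{g^{-1}x}(E)=P_x(gE)$. Moreover, $x\mapsto P_x(E)$ is uniformly continuous on $\Sigma$ for each $E$.

Let $E_i$ be the set of reduced words that begin with $g_i^{-1}$, and $E_i'$ the set of those that begin with $g_i$. These four sets are disjoint, and $g_iE_i=\Gamma\smallsetminus E_i'$. Therefore
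\begin{equation}\label{eq:paradox}
\sum_{i=1}^2[P_{g_i^{-1}x}(E_i)-P_x(E_i)]=2-\sum_{i=1}^2[P_x(E_i')+P_x(E_i)]\ge1.
\end{equation}

The function $\psi_i(x)\equiv\inf_{x'\in\Sigma}\{P_{x'}(E_i)+n\|x-x'\|_1\}$ is non-negative and $n$-Lipschitz on $\Sigma$. By uniform continuity, we can fix $n$ so large that
\[
P_x(E_i)-\tfrac14\le\psi_i(x)\le P_x(E_i)\qquad\text{for all $x\in\Sigma$ and $i=1,2$}.
\]
Then (\ref{eq:paradox}) gives $\sum_i[\psi_i(g_i^{-1}x)-\psi_i(x)]\ge\frac12$. Define
\[
f_i(x)\equiv2\,\kappa(\|x\|_1)\,\psi_i(x/\|x\|_1),\qquad f_i(0)\equiv0.
\]
Properties (I) and (III) follow at once.

For (II), suppose $\|x\|_1\ge\|x'\|_1>0$ and put $\Delta\equiv\|x-x'\|_1/\|x\|_1$. The normalized vectors $x/\|x\|_1$ and $x'/\|x'\|_1$ are at distance at most $2\Delta$. Also $|\kappa(\|x\|_1)-\kappa(\|x'\|_1)|\le4\Delta$. Indeed, if $\|x\|_1\le1$, this holds because $\kappa$ is 4-Lipschitz. If $\|x\|_1>1$, the difference vanishes unless $\|x'\|_1<\frac12$, and then $\Delta\ge\frac12$. So (II) holds with $C=4n+8$. This constant also covers $x'=0$.
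\end{proof}

\subsubsection*{Step 4: Finitely many types on each shell}

\begin{lemma}\label{lem:shells}
There are continuous functions $h_{ij}\colon B\to[0,2]$, for $i\in\{1,2\}$ and $j\ge0$, such that for all $y,y'\in B$
\begin{align}
\sum_{i=1}^2[h_{ij}(g_i^{-1}y)-h_{ij}(y)]&\ge\kappa(2^jr(y))-\eps&&\text{for every $j$},\label{eq:gain}\\
\sum_{j\ge0}2^{-j}|h_{ij}(y)-h_{ij}(y')|&\le16\,C\,\|y-y'\|_1&&\text{for $i=1,2$}.\label{eq:lip}
\end{align}
\end{lemma}

\begin{proof}
Enumerate $\Gamma$, and let $\pi_k$ be the conditional expectation given the first $k$ attributes. It is a contraction of $X$. For each $x\in X$, the norm $\|\pi_kx\|_1$ is non-decreasing in $k$, and $\pi_kx\to x$ in norm. The function $\pi_kx(y)$ depends linearly on finitely many integrals of $y$. Hence
\[
D_{jk}(y)\equiv\sum_{i=1}^2\big[f_i\big(2^j\pi_kx(g_i^{-1}y)\big)-f_i\big(2^j\pi_kx(y)\big)\big]
\]
is continuous on $B$, and $|D_{jk}|\le4$. For fixed $j$ and $y$, the norm-continuity of $f_i$ and (III) give
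\[
\lim_{k\to\infty}D_{jk}(y)\ge\kappa(2^j\|x(y)\|_1)\ge\kappa(2^jr(y)).
\]

So, for fixed $j$, the shortfalls $R_{jk}\equiv\max\{0,\kappa(2^jr)-D_{jk}\}$ are continuous and uniformly bounded, and they tend to zero pointwise as $k\to\infty$. By the Riesz representation theorem and dominated convergence, they tend to zero weakly in the Banach space of continuous functions on $B$. By Mazur's lemma, every tail of $(R_{jk})_k$ therefore has a finite convex combination that is at most $\eps$ on all of $B$.

We can thus choose, successively for $j=0,1,\ldots$, finitely supported probability vectors $\alpha_j=(\alpha_{jk})_k$ with $\sum_k\alpha_{jk}R_{jk}\le\eps$, such that the support of $\alpha_{j+1}$ lies entirely to the right of that of $\alpha_j$. Put
\[
h_{ij}(y)\equiv\sum_k\alpha_{jk}\,f_i\big(2^j\pi_kx(y)\big).
\]
The left side of (\ref{eq:gain}) equals $\sum_k\alpha_{jk}D_{jk}(y)$, so (\ref{eq:gain}) holds.

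To prove (\ref{eq:lip}), write $x=x(y)$ and $x'=x(y')$, and first fix any sequence $k_0<k_1<\dots$. The numbers
\[
a_j\equiv\max\{\|\pi_{k_j}x\|_1,\|\pi_{k_j}x'\|_1\}
\]
are non-decreasing in $j$. By (I), the $j$-th term of the sum below vanishes unless $2^ja_j>\frac14$. If no index satisfies this inequality, the sum is zero. Otherwise let $j_0$ be the first such index. Then (II) yields
\[
\sum_j2^{-j}\big|f_i(2^j\pi_{k_j}x)-f_i(2^j\pi_{k_j}x')\big|
\le\sum_{j\ge j_0}2^{-j}\frac{C\|x-x'\|_1}{a_j}
\le\frac{2C\|x-x'\|_1}{2^{j_0}a_{j_0}}
\le8C\|x-x'\|_1.
\]
Now draw the $k_j$ independently with distributions $\alpha_j$. The resulting sequence is increasing. Taking expectations and using $\|x-x'\|_1\le2\|y-y'\|_1$ gives (\ref{eq:lip}).
\end{proof}

\subsubsection*{Step 5: Assembling the games}

Let $v_i$ be the game given by
\begin{equation}\label{eq:F}
F_i(s,y)\equiv\sum_{j\ge0}\sigma_j(s-\bar y)\,h_{ij}(y).
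\end{equation}
By (\ref{eq:sigma}), $F_i(0,0)=0$ and the series converges uniformly. So $F_i$ is continuous on the compact space $[0,1]\times B$. By the Stone-Weierstrass theorem it is a uniform limit of polynomials in $s$ and the integrals $\int_Ty\,d\l$ over Borel sets $T\subseteq Y$. Thus $v_i\in pNA'$. Furthermore, (\ref{eq:sigma}) and (\ref{eq:lip}) give
\begin{equation}\label{eq:Flip}
|F_i(s,y)-F_i(s',y')|\le2|s-s'|+(2+8C)\|y-y'\|_1.
\end{equation}
Thus $v_i\in\cL(\bar\mu)$.

Relabeling does not change $z=s-\bar y$. So the game $\sum_i(g_iv_i-v_i)+\eps\mu_0-M$ is given by
\[
H(s,y)\equiv\sum_j\sigma_j(z)\sum_{i=1}^2[h_{ij}(g_i^{-1}y)-h_{ij}(y)]+\eps s-\bar y-[z]_{r(y)}.
\]
By (\ref{eq:M}) and (\ref{eq:Flip}), $H$ is Lipschitz in $s$, and it is $L$-Lipschitz in $y$ for some constant $L$ that does not depend on $s$.

Fix $y$. For all but countably many $s$, the point $z$ lies in some shell $j$ and $|z|\neq r(y)$. At such a point, (\ref{eq:gain}) gives
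\[
\frac{\partial H}{\partial s}(s,y)\ge\kappa(2^jr(y))-\mathbf 1\{|z|<r(y)\}.
\]
Outside the essential interval, the right side is clearly non-negative. Inside it we have $r(y)>|z|>2^{-j-1}$, so $\kappa(2^jr(y))=1$ and the right side is zero. Hence $H$ is non-decreasing in $s$.

Finally, let $S\subseteq S'$ be described by $(s,y)$ and $(s',y')$. Then $s\le s'$, and
\[
H(s',y')\ge H(s,y')\ge H(s,y)-L\|y'-y\|_1=H(s,y)-L\,[\l(S')-\l(S)].
\]
This says that the game (\ref{eq:main}) is monotone.\hfill$\blacksquare$

\subsection{Remarks}

First, each partial sum of (\ref{eq:F}) is a function of finitely many non-atomic measures and obeys (\ref{eq:Flip}). So $v_1$ and $v_2$ are uniform limits of games that have a common Lipschitz constant and lie in the domain of Neyman's (2001) value.

Second, we prove Corollary~\ref{cor:2}. Suppose that $\Gamma$ is not amenable. By Tarski's theorem (see Wagon 1985), there are disjoint sets $E_1,\ldots,E_m\subseteq\Gamma$ and elements $g_1,\ldots,g_m$ such that the sets $g_iE_i$ cover every point of $\Gamma$ at least twice. Hence $\sum_{i=1}^m[P_x(g_iE_i)-P_x(E_i)]\ge1$. This replaces (\ref{eq:paradox}), which was our only use of freeness. If the $\psi_i$ are chosen with accuracy $1/(2m)$, the proof goes through with $m$ games instead of two. The argument for Corollary~\ref{cor:1} then gives $\varphi M(I_0)\le\eps$ for every $\eps>0$.

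Conversely, suppose that $\Gamma$ is amenable. Partition $Y$ into $2^k$ cells by the first $k$ attributes, and $I_0$ into $2^{k-1}$ cells of equal $\mu_0$-measure. Let $\varphi_kv$ give each cell its Shapley value in the finite game that $v$ induces, spread over the cell in proportion to $\bar\mu$. The map $\varphi_k$ is linear, positive and efficient on $BV$, with $|\varphi_kv(S)|\le\|v\|$ and $\varphi_k\l(I_0)=0$. If $g$ is among the first $k$ attributes, then $I_0$, $gI_1$ and $gI_2$ each consist of $2^{k-1}$ equal cells. Symmetry of the Shapley value then gives $\varphi_k(gM)(I_0)=\frac13$.

Let $\varphi_\infty v(S)$ be a fixed Banach limit of $\varphi_kv(S)$, and let $\mathfrak m$ be a right-invariant mean on $\Gamma$. Then
\[
\varphi v(S)\equiv\mathfrak m\big(g\mapsto\varphi_\infty(gv)(gS)\big)
\]
is linear, positive and efficient on all of $BV$ and commutes with $\Gamma$. It satisfies $\varphi\l(I_0)=0$ and $\varphi M(I_0)=\frac13$.\hfill$\blacksquare$

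\section{Proof of Theorem~\ref{thm:2}}

By the isomorphism theorem we may now take $I=\{-1,1\}^\Gamma$, with uniform product measure $\l$ and with the shift action of the free group on $g_1,g_2$. Let $A_2$ be the set of reduced words that begin with $g_1$ or $g_1^{-1}$, and let $A_1\equiv\Gamma\smallsetminus A_2$. For each $i$, the sets $g_i^kA_i$ with $k\ge1$ are pairwise disjoint.

For $E\subseteq\Gamma$ put $N_E(S)\equiv\sqrt{p_{\mathbf 1_S}(E)}$. Abbreviate $N_i\equiv N_{A_i}$ and $d(S)\equiv\l(S)(1-\l(S))=N_\Gamma(S)^2$. Lemma~\ref{lem:profile} gives
\begin{gather}
N_1(S)^2+N_2(S)^2=d(S),\qquad\sum_{k\ge1}N_i(g_i^{-k}S)^2\le d(S),\label{eq:bessel}\\
|N_E(S)-N_E(T)|\le\l(S\triangle T)^{1/2}.\label{eq:freeze}
\end{gather}

In both parts it suffices to show that $\varphi v=0$ whenever $v(I)=0$. We use two lemmas.

\begin{lemma}\label{lem:signs}
Let $\xi\in FA$ and let $g$ be an automorphism. If $\|\sum_{k=1}^n\pm g^k\xi\|\le K$ for all $n$ and all choices of signs, then $\xi=0$.
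\end{lemma}

\begin{proof}
For independent fair signs and real numbers $c_k$, the inequalities of Khintchine and Cauchy-Schwarz give
\[
\mathbf E\Big|\sum_{k=1}^n\pm c_k\Big|\ge\Big(\frac13\sum_kc_k^2\Big)^{1/2}\ge(3n)^{-1/2}\sum_k|c_k|.
\]
Fix a coalition $T$. Apply this with $c_k=g^k\xi(U)$ to each cell $U$ of the partition generated by $gT,\ldots,g^nT$, and sum over the cells. Since $\sum_U|g^k\xi(U)|\ge|g^k\xi(g^kT)|=|\xi(T)|$, we get $K\ge\sqrt{n/3}\,|\xi(T)|$ for every $n$.
\end{proof}

\begin{lemma}\label{lem:bound}
Let $\varphi$ be as in part~(a). If $v\in\cV_J(\l)$ and $v(I)=0$, then $\|\varphi v\|\le\|v\|$.
\end{lemma}

\begin{proof}
Choose $q_1<q_2$ in $J$ such that $v(S)=0$ unless $q_1<\l(S)<q_2$. If $\l(S)<q_2$, let $V(S)$ be the supremum of the variation of $v$ along chains from $\varnothing$ to $S$. Otherwise let $V(S)\equiv\|v\|$. Extending chains shows that $V(T)-V(S)\ge|v(T)-v(S)|$ for $S\subseteq T$. So $V$ and $V\pm v$ are monotone.

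The game $V$ ignores $\l$-null sets and vanishes if $\l(S)\le q_1$. It takes finitely many values, because the non-zero absolute increments of $v$ come from a finite set and their sums are bounded by $\|v\|$. Hence $V$ is a finite linear combination of regular voting games $\mathbf 1\{V\ge c\}$ with $0<c\le\|v\|$. Positivity gives $|\varphi v(S)|\le\varphi V(S)$ for all $S$. Efficiency then gives $\|\varphi v\|\le V(I)=\|v\|$.
\end{proof}

\subsubsection*{Part (a)}

Products of regular voting games are regular, so $\cV_J(\l)$ is closed under multiplication. It is also invariant under $\Gamma$. Let $v\in\cV_J(\l)$ with $v(I)=0$, and choose $q_1,q_2$ as in Lemma~\ref{lem:bound}. Fix $\delta>0$ such that $18\delta^2\le t(1-t)$ on $[q_1,q_2]$, and cut $(q_1,q_2]$ into finitely many intervals $W=(t,t']$ of length at most $\delta^2$. Then $v$ is the sum of the games
\[
v_W\equiv v\cdot(\mathbf 1\{\l>t\}-\mathbf 1\{\l>t'\})\in\cV_J(\l).
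\]
It is enough to show $\varphi v_W=0$ for a fixed $W$. Say that $S$ \emph{lies in} $W$ if $\l(S)\in W$. By (\ref{eq:freeze}), each $N_i(g^{-1}\cdot)$ changes by at most $\delta$ between nested coalitions that lie in $W$.

Define a voting game $m$ by declaring $S$ winning if $\l(S)>t'$, or if $S$ contains a coalition $T$ that lies in $W$ and has $N_1(T)\ge3\delta$. This game is regular. Let $S$ lie in $W$. If $m(S)=1$, then $N_1(S)\ge2\delta$. If $m(S)=0$, then $N_1(S)<3\delta$, and (\ref{eq:bessel}) gives $N_2(S)\ge3\delta$. So the games $u_1\equiv m\,v_W$ and $u_2\equiv v_W-u_1$ belong to $\cV_J(\l)$ and satisfy
\[
u_i(S)\ne0\quad\Longrightarrow\quad S\text{ lies in }W\text{ and }N_i(S)\ge2\delta.
\]

Consider any chain with a member that lies in $W$, and let $S^*$ be the first such member. If $g_i^ku_i$ is non-zero somewhere on the chain, then $N_i(g_i^{-k}S^*)\ge\delta$. By (\ref{eq:bessel}), this holds for at most $1/(4\delta^2)$ values of $k$. On all other chains, every $g_i^ku_i$ vanishes. Hence
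\[
\Big\|\sum_{k=1}^n\pm g_i^ku_i\Big\|\le\frac{\|u_i\|}{4\delta^2}
\]
for all $n$ and all signs. By Lemma~\ref{lem:bound}, the same bound holds for $\sum_k\pm g_i^k(\varphi u_i)$. Lemma~\ref{lem:signs} gives $\varphi u_1=\varphi u_2=0$, and so $\varphi v_W=0$.

\subsubsection*{Part (b)}

If $u\in\cL(\l)$ is $L$-Lipschitz, then $L\l\pm u$ are monotone. So positivity gives
\begin{equation}\label{eq:Lbound}
\|\varphi u\|\le L\cdot\varphi\l(I).
\end{equation}
Let $v$ be 1-Lipschitz with $v(I)=0$. Then $|v|\le\min\{\l,1-\l\}\le2d$. Put
\[
Z_i\equiv\{T\colon N_i(T)\le\tfrac12\sqrt{d(T)}\},\qquad\rho_i(S)\equiv\inf_{T\in Z_i}\l(S\triangle T).
\]
Given $S$, choose $i$ with $N_i(S)^2\ge d(S)/2$. For $T\in Z_i$, two applications of (\ref{eq:freeze}) yield
\[
\sqrt{d(S)/2}\le N_i(S)\le\tfrac12\sqrt{d(S)}+\tfrac32\l(S\triangle T)^{1/2}.
\]
So $\rho_i(S)\ge d(S)/64$, and therefore $|v|\le128\max\{\rho_1,\rho_2\}$.

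Define $u_1\equiv[v]_{128\rho_1}$ and $u_2\equiv v-u_1$. Both are 129-Lipschitz games. The game $u_1$ vanishes on $Z_1$. On $Z_2$ we have $|v|\le128\rho_1$, so $u_2$ vanishes there. Thus $g_i^ku_i(S)\ne0$ implies $N_i(g_i^{-k}S)^2>d(S)/4$. By (\ref{eq:bessel}), this happens for at most three values of $k$.

When $\sum_{k=1}^n\pm g_i^ku_i$ is compared at two coalitions, at most six terms therefore contribute. So its Lipschitz constant is at most $6\cdot129$, for all $n$ and all signs. Inequality (\ref{eq:Lbound}) and Lemma~\ref{lem:signs} give $\varphi u_1=\varphi u_2=0$. Hence $\varphi v=0$.\hfill$\blacksquare$

\section*{References}
{\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item Aumann, R.~J. (1975). Values of markets with a continuum of traders. \emph{Econometrica 43}, 611--646.
\item Aumann, R.~J. and L.~S. Shapley (1974). \emph{Values of Non-Atomic Games}. Princeton University Press.
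\item Bekka, M.~E.~B. (1990). Amenable unitary representations of locally compact groups. \emph{Inventiones Mathematicae 100}, 383--401.
\item Billera, L.~J., D.~C. Heath and J.~Raanan (1978). Internal telephone billing rates: a novel application of non-atomic game theory. \emph{Operations Research 26}, 956--965.
\item Dubey, P., A.~Neyman and R.~J. Weber (1981). Value theory without efficiency. \emph{Mathematics of Operations Research 6}, 122--128.
\item Hart, S. (1980). Measure-based values of market games. \emph{Mathematics of Operations Research 5}, 197--228.
\item Kechris, A.~S. (1995). \emph{Classical Descriptive Set Theory}. Springer.
\item Kurz, S., N.~Maaser and S.~Napel (2012). On the egalitarian weights of nations. arXiv:1211.5908.
\item Mertens, J.-F. (1980). Values and derivatives. \emph{Mathematics of Operations Research 5}, 523--552.
\item Mertens, J.-F. (1988). The Shapley value in the non differentiable case. \emph{International Journal of Game Theory 17}, 1--65.
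\item Monderer, D. (1990). A Milnor condition for nonatomic Lipschitz games and its applications. \emph{Mathematics of Operations Research 15}, 714--723.
\item Neyman, A. (1977). Continuous values are diagonal. \emph{Mathematics of Operations Research 2}, 338--342.
\item Neyman, A. (1981). Singular games have asymptotic values. \emph{Mathematics of Operations Research 6}, 205--212.
\item Neyman, A. (1982). Renewal theory for sampling without replacement. \emph{Annals of Probability 10}, 464--481.
\item Neyman, A. (2001). Values of non-atomic vector measure games. \emph{Israel Journal of Mathematics 124}, 1--27.
\item Neyman, A. (2002). Values of games with infinitely many players. In R.~J. Aumann and S.~Hart (Eds.), \emph{Handbook of Game Theory}, Vol.~3, Ch.~56. North-Holland.
\item Neyman, A. and Y.~Tauman (1979). The partition value. \emph{Mathematics of Operations Research 4}.
\item Owen, A.~B. (2014). Sobol' indices and Shapley value. \emph{SIAM/ASA Journal on Uncertainty Quantification 2}, 245--251.
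\item Pestov, V.~G. (2000). Amenable representations and dynamics of the unit sphere in an infinite-dimensional Hilbert space. \emph{Geometric and Functional Analysis 10}, 1171--1201.
\item Ruckle, W.~H. (1982). Projections in certain spaces of set functions. \emph{Mathematics of Operations Research 7}.
\item Shapley, L.~S. (1953). A value for $n$-person games. In H.~W. Kuhn and A.~W. Tucker (Eds.), \emph{Contributions to the Theory of Games II}, 307--317. Princeton University Press.
\item Wagon, S. (1985). \emph{The Banach-Tarski Paradox}. Cambridge University Press.
\end{list}}

\end{document}
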